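\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\def\R{{\mathbb R}}
\def\dif{\partial}
\def\ga{\gamma}
\def\La{\Lambda}
\def\ep{\epsilon}
\def\ad{{\rm ad}}
\def\Im{{\rm Im}\,}
\def\M{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\tn#1{|\!|\!|#1|\!|\!|}

\title{On the gap in the Gevrey strong hyperbolicity index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a hyperbolic differential operator of order $m$ with analytic coefficients, and let $G(p)$ be its Gevrey strong hyperbolicity index. We prove that $G(p)>8$ forces $p$ to be effectively hyperbolic, hence strongly hyperbolic in $C^\infty$, and that the value $8$ is attained. No assumption is made on the characteristic set. We also answer two questions of Nishitani. For transversally strictly hyperbolic operators, the largest index $m/(m-2)$ forces transversality of the propagation cone if $m\le 3$, but not if $m\ge4$. An involutive manifold of characteristics of order $m$ always gives the smallest index $m/(m-1)$.
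\end{abstract}

\section{Introduction}

Consider near the origin of $\R^{n+1}$, with variables $x=(x_0,x')$, the operator
\[
P=D_0^m+\sum_{|\alpha|\le m,\ \alpha_0<m}a_\alpha(x)D^\alpha=p(x,D)+P_{m-1}(x,D)+\cdots,\qquad D=-i\dif_x .
\]
Throughout, $p$ has real analytic coefficients, and all roots $\xi_0$ of $p(x,\xi_0,\xi')$ are real for $x$ near $0$ and $\xi'\in\R^n$. Lower order terms have coefficients in a Gevrey class $\ga^{(s_0)}$ with $1<s_0<m/(m-1)$. The subprincipal symbol is $P_{sub}=P_{m-1}+\frac i2\sum\dif_{x_j}\dif_{\xi_j}p$.

\begin{definition}[\cite{Ni}]
The Cauchy problem for $P$ is \emph{solvable in $\ga^{(s)}$} at the origin if, for any $u_0,\dots,u_{m-1}\in\ga^{(s)}(\R^n)$, the equation $Pu=0$ has a $C^\infty$ solution with $D_0^ju(0,x')=u_j$ in some neighborhood of the origin. The neighborhood may depend on the data. The problem is \emph{well-posed} if the solution is also unique. The \emph{Gevrey strong hyperbolicity index} $G(p)$ is the supremum of those $s$ for which the problem for $p+Q$ is well-posed in $\ga^{(s)}$ for every $Q$ of order less than $m$.
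\end{definition}

Bronshtein \cite{Br} proved that $G(p)\ge m/(m-1)$. Ivrii \cite{Iv} proved that $G(p)\le m/(m-2)$ if there is a characteristic of order $m$ over the origin. The situation in $C^\infty$ is described by the following theorem. A double characteristic is called \emph{effectively hyperbolic} if the Hamilton map of $p$ there has a non-zero real eigenvalue.

\begin{theorem}[\cite{IP}; \cite{Iw,KN}]\label{thm:old}
If the Cauchy problem for $p+Q$ is $C^\infty$ well-posed near the origin for every $Q$, then all multiple characteristics near $x=0$ are double and effectively hyperbolic. The converse also holds.
\end{theorem}

Our main result is that well-posedness in a single Gevrey class of order greater than $8$ already has the same consequence.

\begin{theorem}\label{thm:gap}
The following conditions are equivalent.
\begin{description}
\item[\rm(i)] $G(p)>8$.
\item[\rm(ii)] Every multiple characteristic $(0,\xi)$ is double and effectively hyperbolic.
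\item[\rm(iii)] The Cauchy problem for $p+Q$ is $C^\infty$ well-posed near the origin for every $Q$.
\end{description}
Thus $G(p)\le 8$ or $G(p)=\infty$. The number $8$ cannot be lowered: $G(p)=8$ for
\[
p=\xi_0^2-\xi_1^2-\big((x_0-x_1)^2+(x_0+x_1)^4\big)\xi_2^2 .
\]
\end{theorem}

To state a more precise result, let $\rho$ be a characteristic of order exactly $r$. The localization $p_\rho$ is the homogeneous part of degree $r$ of the Taylor series of $p$ at $\rho$. It is hyperbolic in the direction $\theta=(0;1,0,\dots,0)$, with convex hyperbolic cone $\Gamma_\rho\ni\theta$ \cite[Section 8.7]{Hobook}. With $\sigma=d\xi\wedge dx$, the propagation cone and the lineality space are
\[
C_\rho=\{X\mid \sigma(X,Y)\le0,\ \forall Y\in\Gamma_\rho\},\qquad
\La_\rho=\{X\mid p_\rho(X+Y)=p_\rho(Y),\ \forall Y\}.
\]
We shall use the condition
\begin{equation}\label{eq:strict}
p_\rho\ \text{is strictly hyperbolic on}\ \R^{2n+2}/\La_\rho .
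\end{equation}
It holds automatically if $r=2$. For $r=2$, effective hyperbolicity is equivalent to
\begin{equation}\label{eq:trans}
C_\rho\cap\La_\rho=\{0\}
\end{equation}
by \cite[Corollary 1.4.7]{Ho77}. Put
\[
g_2=8,\qquad g_3=11/4,\qquad g_r=r/(r-2)\quad(r\ge4).
\]

\begin{theorem}\label{thm:ill}
Let $P$ have analytic coefficients, and let $\rho=(0,\bar\xi)$ be a characteristic of order exactly $r\ge2$ with $\Im P_{sub}(\rho)\ne0$. The Cauchy problem for $P$ is not solvable in $\ga^{(s)}$ at the origin in each of the following cases.
\begin{description}
\item[\rm(a)] $r\ge3$ and $s>r/(r-2)$.
\item[\rm(b)] $r\le3$, \eqref{eq:strict} holds, \eqref{eq:trans} fails, and $s>g_r$.
\item[\rm(c)] $r=m$, the characteristics of order $m$ form an involutive $C^\infty$ manifold near $\rho$, and $s>m/(m-1)$.
\end{description}
\end{theorem}

Part (a) goes back to Ivrii \cite{Iv}; we include it because it costs only a few lines. The following operators show that the numbers $g_r$ are optimal.

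\begin{examp}\label{ex}
Let $n=2$, $k=[m/2]$ and $1=c_1>c_2>\dots>c_k>0$, and put
\[
p^{[m]}=\xi_0^{m-2k}\prod_{j=1}^k\big(\xi_0^2-c_j(\xi_1^2+a(x)\xi_2^2)\big),
\]
where $a=(x_0-x_1)^2+(x_0+x_1)^4$ if $m\le3$ and $a=(x_0-x_1)^2$ if $m\ge4$. At $\rho=(0;0,0,1)$ condition \eqref{eq:strict} holds, and
\[
\Gamma_\rho=\{\xi_0>(\xi_1^2+(x_0-x_1)^2)^{1/2}\}.
\]
Hence $(1,1,0;0)\in C_\rho\cap\La_\rho$, and \eqref{eq:trans} fails. For even $m\ge4$ this is the borderline case of \cite[Example 1.2]{Ni}.
\end{examp}

\begin{theorem}\label{thm:well}
$G(p^{[m]})=g_m$ for every $m\ge2$.
\end{theorem}

\section{Motivation, the index and the propagation cone}

Suppose that the double characteristics form a manifold $\Sigma$ on which $p$ vanishes exactly to order $2$ and $\sigma$ has constant rank, and that the spectral type of the Hamilton map does not change. In the non-effectively hyperbolic case the known thresholds are then $2$, $3$ and $4$. See \cite{BN3,BN4} for codimension $3$ and \cite{Ni26} for any codimension. Their optimality is established on model operators \cite{HoQ,BN3,Ni26}; see also \cite{Be}. Changes of spectral type are studied in \cite{Ni16,BN25}.

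As recalled in \cite{Ni26}, violating the Ivrii--Petkov--H\"ormander condition leads to ill-posedness in Gevrey classes of sufficiently large order. To our knowledge, no bound on this order valid for all operators was known. Theorem \ref{thm:gap} gives the best such bound for $G(p)$, and it is not $4$.

The origin of the number $8$ can be seen informally as follows. For $p^{[2]}$ put $u=x_0+x_1$, $v=x_0-x_1$ and $\xi_2=\lambda$. The potential $(v^2+u^4)\lambda^2$ is no larger than a first order term in the rectangle $|u|\le\lambda^{-1/4}$, $|v|\le\lambda^{-1/2}$. Across this rectangle the Riemann function of $4D_uD_v+i\lambda$ grows like $\exp(c\sqrt{\lambda uv})=\exp(c\lambda^{1/8})$.

Now let $\Sigma$ be the set of characteristics of order $m$. Nishitani \cite[Theorem 1.3]{Ni} obtained $G(p)=m/(m-2)$ when $\Sigma$ is a manifold, $p_\rho$ is strictly hyperbolic on $\R^{2n+2}/T_\rho\Sigma$, and $C_\rho\cap T_\rho\Sigma=\{0\}$. The second assumption means that $T_\rho\Sigma=\La_\rho$ and \eqref{eq:strict} holds. He asked whether the converse is true \cite[Remark 2.1]{Ni}, and whether $G(p)=m/(m-1)$ when $\Sigma$ is involutive \cite[Remark 2.2]{Ni}. Our results give the following table for operators with a characteristic of order $m$ over the origin satisfying \eqref{eq:strict}.

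\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
&$m=2$&$m=3$&$m\ge4$\\ \hline\hline
Largest value of $G(p)$&$\infty$&$3$&$m/(m-2)$\\ \hline
Largest value if $C_\rho\cap\La_\rho\ne\{0\}$&$8$&$11/4$&$m/(m-2)$\\ \hline
\end{tabular}
\end{center}

\begin{cor}
Let $\Sigma$ be a manifold and let $\rho\in\Sigma$ lie over the origin.
\begin{description}
\item[\rm(i)] If $m\le3$, $p_\rho$ is strictly hyperbolic on $\R^{2n+2}/T_\rho\Sigma$ and $G(p)=m/(m-2)$, then $C_\rho\cap T_\rho\Sigma=\{0\}$.
\item[\rm(ii)] For every $m\ge4$ the assertion {\rm(i)} is false. The operator $p^{[m]}$ is a counterexample, and for it transversality fails at every point of $\Sigma$.
\item[\rm(iii)] If $\Sigma$ is involutive, then $G(p)=m/(m-1)$.
\end{description}
\end{cor}

This follows from Theorems \ref{thm:ill} and \ref{thm:well} and Bronshtein's lower bound, since a constant coefficient $Q$ can always be chosen so that $P_{sub}(\rho)\notin\R$.

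\begin{rem}
Strict hyperbolicity on the normal space of $\Sigma$ is not necessary for the largest index either. The effectively hyperbolic symbol $\xi_0^2-(x_0^2+x_1^4)\xi_2^2$ shows this. We do not know whether \eqref{eq:strict} can be dropped in Theorem \ref{thm:ill}(b) for $r=3$, and we do not treat the endpoints $s=g_r$.
\end{rem}

\section{Preliminaries}

We begin with a closed graph argument of the usual kind.

\begin{lemma}\label{lem:baire}
Suppose that the Cauchy problem for $P$ is solvable in $\ga^{(s)}$ at the origin. Then there is a neighborhood $U$ of the origin with the following property. Let $w=w_h\in C_0^\infty(U)$, $0<h\ll1$, satisfy
\[
\|(hD')^\alpha w(0,\cdot)\|\le C_\alpha h^{-C}\quad(\forall\alpha),\qquad \|P^*w\|_{L^2(\pm x_0>0)}=O(e^{-h^{-\kappa}})
\]
for one choice of sign and some $\kappa>1/s$. Then $\|w(0,\cdot)\|=O(h^\infty)$.
\end{lemma}
\noindent Proof: Let ${\mathcal B}$ be the Banach space with norm $\sup_{\alpha,x'}|D^\alpha\phi(x')|/\alpha!^s$. Let ${\mathcal B}_k$ be the set of $\phi\in{\mathcal B}$ such that
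\[
|(\phi,w(0,\cdot))|\le k\|P^*w\|_{L^2(\pm x_0>0)}
\]
for both signs and all $w\in C_0^\infty(|x|<1/k)$. If $u$ solves the problem with data $(0,\dots,0,\phi)$, then $P(1_{\pm x_0>0}u)=\mp i\delta(x_0)\otimes\phi$. So the closed, convex, symmetric sets ${\mathcal B}_k$ cover ${\mathcal B}$, and one of them contains a ball centered at $0$. Taking $\phi=e^{ix'\eta}$ gives
\[
|\hat w(0,\eta)|\le Ce^{C|\eta|^{1/s}}\|P^*w\|_{L^2(\pm x_0>0)} .
\]
Use this for $|\eta|\le h^{-1-\ep}$, where $1+\ep<\kappa s$, and use the first hypothesis for the remaining $\eta$. \qed

\medskip
In the rest of this section $\rho$ has order exactly $r\geq 2$. We replace $p$ by $-p$ if necessary, so that $p_\rho>0$ in $\Gamma_\rho$. The next lemma is of a type familiar from \cite{IP}.

\begin{lemma}\label{lem:van}
For small $V\in\La_\rho$ and small $Y$ we have $|p(\rho+V+Y)|\le C(|V|^2+|Y|)^r$.
\end{lemma}
\noindent Proof: Near $\rho$, $p$ is a non-vanishing factor times $\prod_{j=1}^r(\xi_0-\lambda_j(x,\xi'))$ with real $\lambda_j$. The function $\Delta=\sum(\xi_0-\lambda_j)^2$ is analytic and nonnegative, and $|p|\le C\Delta^{r/2}$. The quadratic part of $\Delta(\rho+X)$ is the sum of the squares of the roots of $y\mapsto p_\rho(X+y\theta)$, so it vanishes on $\La_\rho$. Since $\Delta\ge0$, it follows that $\Delta(\rho+V)=O(|V|^4)$. Finally, $|\nabla\Delta|^2\le C\Delta$ gives $\Delta(\rho+V+Y)\le C(|V|^4+|Y|^2)$. \qed

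\medskip
Such an estimate only restricts the monomials of the Taylor series, so it persists for complex arguments. Take $Y$ in a complement of $\La_\rho$. A monomial of degree $j$ in $V$ and $k$ in $Y$ can occur only if $j+2k\ge2r$, and those with $j+k=r$ make up $p_\rho(Y)$. In particular, if $T^2\le R\le T\ll1$, then
\begin{equation}\label{eq:rem}
p(\rho+V+Y)-p_\rho(Y)=O(TR^r+T^2R^{r-1}),\qquad |V|\le CT,\ |Y|\le CR .
\end{equation}

The following curvature property is known (compare \cite{NS}); we give the short proof in the cases we need.

\begin{lemma}\label{lem:curv}
Let $r\le3$, assume \eqref{eq:strict}, and work in $\R^{2n+2}/\La_\rho$. Let $0\ne Y_0\in\dif\Gamma_\rho$. Then the Hessian $p_\rho''(Y_0)$ is non-degenerate. Its restriction to ${\rm Ker}\,dp_\rho(Y_0)$ is negative semi-definite, with null space $\R Y_0$.
\end{lemma}
\noindent Proof: Near $Y_0$ the convex set $\Gamma_\rho$ is given by $p_\rho>0$. Hence $p_\rho(Y_0+Z)\le0$ for small $Z\in{\rm Ker}\,dp_\rho(Y_0)$. If moreover $p''_\rho(Y_0)(Z,Z)=0$, then $p_\rho(Y_0+yZ)=cy^3$, so $c=0$. Thus $p_\rho$ vanishes on the span of $Y_0$ and $Z$.

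If this span were a plane, we could join $Y_0$ to $-Y_0$ by a path of non-zero zeros $Y$ of $p_\rho$. Along the path, $0$ is a simple root of $y\mapsto p_\rho(Y+y\theta)$, so the number of negative roots is constant. But this number is $r-1$ at $Y_0$ and $0$ at $-Y_0$. This proves the second assertion. The first follows from it and from $p_\rho''(Y_0)Y_0=(r-1)dp_\rho(Y_0)\ne0$. \qed

\medskip
Finally we introduce a moving frame. Let $0\ne V\in C_\rho\cap\La_\rho$, with $\rho$ over the origin. The linear form $\sigma(\cdot,V)$ is positive in the open cone $\Gamma_\rho$. In particular the $x_0$ component of $V$ is positive, and we normalize it to be $1$. Given a vector $W$ with zero $x_0$ component, write
\[
\rho+x_0V+x_0^2W=(x_0,y(x_0);\eta_0(x_0),\eta(x_0)).
\]
Take $x'-y(x_0)$ as the new $x'$, and conjugate by $e^{iS/h}$ with $S=\eta(x_0)\cdot x'+\int_0^{x_0}(\eta_0+\dot y\cdot\eta)$. The semiclassical principal symbol becomes
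\begin{equation}\label{eq:frame}
\begin{split}
p(x_0,y+x';\ &\eta_0+\xi_0+\dot\eta\cdot x'-\dot y\cdot\xi',\ \eta+\xi')\\
&=p(\rho+x_0V+x_0^2W+JY+x_0J_1Y).
\end{split}
\end{equation}
Here $Y=(\xi_0,X')$, $X'=(x',\xi')$, and $J$, $J_1$ are linear. The map $J$ is an isomorphism onto $\{x_0=0\}$ that does not depend on $W$, and it satisfies $J\theta=\theta$ and $\sigma(JY,V)=\xi_0$. We identify $Y$ with $JY$. In the new variables $p_\rho=p_\rho(\xi_0,X')$ and
\begin{equation}\label{eq:half}
\Gamma_\rho\subset\{\xi_0>0\},\qquad \La_\rho=\R V\oplus\La',
\end{equation}
where $\La'$ is a subspace of the $X'$ space.

\section{Concentrated solutions (ill-posedness)}

In this section and the next, $P$ has analytic coefficients, its Cauchy problem is solvable in $\ga^{(s)}$, and $U$ is given by Lemma \ref{lem:baire}. We consider a multiple characteristic $\rho$ over a point of $U\cap\{x_0=0\}$ with $\Im P_{sub}(\rho)\neq0$. Our aim is to bound $s$ from above.

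The idea is to invert $P^*$ in a small region of phase space with two different exponential weights in time. Both inverses turn out to be exponentially well localized, so by Lemma \ref{lem:baire} they must agree at $x_0=0$. A residue computation shows that they do not.

We use the semiclassical Weyl calculus, the Calder\'on--Vaillancourt theorem and G\aa rding's inequality as in \cite{Zw}.

\subsection{Scales and symbols}

We move $\rho$ to $X=0$ by an analytic change of variables preserving $x_0$ and a conjugation by $e^{iS(x)/h}$ with $S$ real analytic. Then $\pm h^mP^*$ has semiclassical Weyl symbol $p+hp_1+\dots+h^mp_m$, polynomial in $\xi$ and analytic in $x$. The sign is chosen so that $p_\rho(\theta)>0$, and
\[
z=p_1(0)=\pm\overline{P_{sub}(\rho)}\notin\R .
\]
Next we substitute
\begin{equation}\label{eq:scale}
x_0=ht/\mu,\qquad \xi_0=\xi_0^c+\mu\tau,\qquad X'=X^c+{\mathcal D}Z,\quad Z\in\R^{2n}.
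\end{equation}
Here $(\xi_0^c,X^c)$ is real, and ${\mathcal D}$ is a diagonal matrix whose entries for $x_j$ and $\xi_j$ have a product $h/\hbar$ independent of $j$. Thus $\tau$ is quantized as $D_t$, and $Z$ is quantized with Planck constant $\hbar$. We also choose $N=h^{-\kappa_0}$ with $\kappa_0>0$ and $\hbar\le1/N$, and we put
\[
K=(\log h)^2,\qquad T=hN/\mu,\qquad \zeta=(t/N,\tau/K,Z).
\]
The numbers $\mu$, $T$ and the entries of ${\mathcal D}$ will be positive powers of $h$, and $(\xi_0^c,X^c)\to0$. Let $F(t,\tau,Z)=h^{-1}(p+hp_1+\cdots)$, and let $F_\ga=F(t,\tau+i\ga,Z)$, which is the symbol of $e^{\ga t}F^we^{-\ga t}$.

Fix $s_1>1$. Let $\cS$ be the class of symbols satisfying
\[
|\dif_\zeta^\alpha a|\le h^{-C}C^{|\alpha|}\alpha!^{s_1}\langle\zeta\rangle^C ,
\]
and let $\cS_0$ be the class defined without the factor $\langle\zeta\rangle^C$. All cutoff functions are taken in $\ga^{(s_1)}$.

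A function or operator is \emph{negligible} if its $L^2$ norm or operator norm is $O(e^{-h^{-\kappa}})$ for every $\kappa<\kappa_0/s_1$. A function is \emph{tempered} if each of its Schwartz seminorms is bounded by a power of $1/h$. By interpolation, a tempered negligible function is negligible in every seminorm.

A tempered $u$ is \emph{concentrated} on an open set $\Omega$ if $a^wu$ is negligible for all $a\in\cS$ vanishing in $\Omega$. It suffices to test $a\in\cS_0$. Indeed, if $a=\langle\zeta\rangle^{2k}a_0$, then $a^w$ is a finite sum of operators $(\dif^\alpha a_0)^w$ multiplied on the left by polynomials in $\zeta^w$.

Let $L$ be a real linear form in $\zeta$ with bounded coefficients, identified with $L^w$. We call an operator $A$ \emph{$L$-local} if
\[
\|\ad_L^kA\|\le h^{-C}(K^C/N)^kk!^{s_1}\qquad(k\ge0).
\]
The next lemma is a Gevrey version of the Combes--Thomas argument \cite{CT}.

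\begin{lemma}\label{lem:loc}
Let $c\in\R$ and $d>0$ be independent of $h$.
\begin{description}
\item[\rm(i)] If $A$ is $L$-local, then $1_{L\ge c+d}\,A\,1_{L\le c}$ is negligible.
\item[\rm(ii)] If $a\in\cS_0$, then $a^w$ is $L$-local. If also $a=0$ where $L<c+d$, then $a^w1_{L\le c}$ and $1_{L\le c}\,a^w$ are negligible.
\item[\rm(iii)] If $\|A^{-1}\|\le h^{-C}$ and $\|(\ad_L^kA)A^{-1}\|\le(K^C/N)^kk!^{s_1}$ for $k\ge1$, then $A^{-1}$ is $L$-local.
\end{description}
\end{lemma}
\noindent Proof: (i) We have
\[
1_{L\ge c+d}A1_{L\le c}=\int_0^\infty e^{-yL}1_{L\ge c+d}(\ad_LA)1_{L\le c}\,e^{yL}\,dy .
\]
By iteration, the norm of the left side is at most $d^{-k}\|\ad_L^kA\|$. Now minimize over $k$.

(ii) Each commutator differentiates the symbol and produces a factor $O(1/N)$. So the first assertion follows from the Calder\'on--Vaillancourt theorem. For the second, metaplectic invariance lets us assume that $L$ is a position variable. The Weyl formula for the kernel then gives $a^w1_{L\le c}=1_{L\ge c+2d}\,a^w1_{L\le c}$, and (i) applies. The other product is treated by taking adjoints.

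(iii) The operators $R_k=A\,\ad_L^k(A^{-1})$ satisfy $R_0=1$ and
\[
R_k=-\sum_{j=1}^k\binom kj(\ad_L^jA)A^{-1}R_{k-j}.
\]
By induction, $\|R_k\|\le(2K^C/N)^kk!^{s_1}$. \qed

\subsection{Comparison of two inverses}

We compare $F^w$ with a model $\M(\tau)$ acting in $L^2(\R^n)$, the space on which $Z$ is quantized. We also fix a tempered $g\in L^2(\R^n)$ with $C^{-1}\le\|g\|\le C$. There are two kinds of models.
\begin{description}
\item[\rm(I)] $\M(\tau)=c\tau^r+z$, with $c>0$ and $r\ge2$.
\item[\rm(II)] $\M(\tau)=E\tau+B+z$, where $E$ and $B$ are bounded and self-adjoint, $C^{-1}\le E\le C$, and $\|BE^{-1}g\|\le C$. The norm of $B$ may be large.
\end{description}
Fix a real $\ga_1$ of large modulus, with sign opposite to that of $\Im z$. From now on $\ga\in\{0,\ga_1\}$. Then $\M(\tau+i\ga)^{-1}$ is uniformly bounded for real $\tau$. In case (II) this holds because $\Im\M(\tau+i\ga)=\ga E+\Im z$ is definite.

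Let $\vartheta\in\ga^{(s_1)}(\R)$ be real, with $\vartheta(y)=y$ near $0$, constant for large $|y|$, and of small supremum norm. Let $\Theta$ be the map that applies $\vartheta$ to each coordinate of $\zeta$, or of $Z$. Put
\[
\M_\ga=\M\big(K\vartheta(D_t/K)+i\ga\big),\qquad \|\M_\ga^{-1}\|\le C .
\]
With a large constant $K_1\ge2|\ga_1|$, to be fixed below, let
\[
\varphi(\tau)=\exp(-\cosh(\tau/K_1))=\int e^{-it\tau}\check\varphi(t)\,dt,\qquad f_\ga=e^{\ga t}\check\varphi(t)\,g .
\]
In the strip $|\Im\tau|\le K_1$ we have $|\varphi(\tau)|\le\exp(-\frac12\cosh({\rm Re}\,\tau/K_1))$. Hence $|\check\varphi(t)|\le CK_1e^{-K_1|t|}$, and the Fourier transform of $f_\ga$ in $t$ is $\varphi(\tau+i\ga)g$. Consequently, for $L=t/N$ and for $L=\tau/K$,
\begin{equation}\label{eq:f}
1_{|L|\ge d}\,f_\ga\ \text{is negligible for every}\ d>0 .
\end{equation}

Suppose that $\tilde F_\ga\in\cS_0$ is given, and that $A_\ga=\tilde F_\ga^w$ satisfies, for some $\ep>0$,
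\begin{equation}\label{eq:close}
\|(A_\ga-\M_\ga)\M_\ga^{-1}\|=O(h^\ep).
\end{equation}
Then $A_\ga^{-1}$ is uniformly bounded, and its iterated commutators with the coordinates are bounded by powers of $1/h$. So $w_\ga=A_\ga^{-1}f_\ga$ is tempered.

\begin{pro}\label{pro:main}
Let $\Omega$ be an open set on which $|\tau|\le K$, and whose image in the variables $X$ shrinks to the origin as $h\to0$. Suppose, for $\ga=0$ and $\ga=\ga_1$, that \eqref{eq:close} holds, that $\tilde F_\ga=F_\ga$ in $\Omega$, and that $w_\ga$ is concentrated on $\Omega$. Then $s\le s_1/\kappa_0$.
\end{pro}
\noindent Proof: Suppose that $s>s_1/\kappa_0$. Let $\chi(x)$ be a fixed cutoff with small support, equal to $1$ near $x=0$. The symbol of $F_\ga^w\chi-A_\ga$ belongs to $\cS$ and vanishes in $\Omega$. So $F_\ga^w\chi w_\ga-f_\ga$ is negligible. Put
\[
w=\chi\,(w_0-e^{-\ga_1t}w_{\ga_1}).
\]
The two sources cancel, and $F^ww$ is negligible in the half-space $\ga_1t>0$.

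By concentration, $w_\ga$ is unchanged, up to a negligible function, if we apply $\chi$ or a fixed compactly supported cutoff in $X$. Hence $w$, written in the original variables, satisfies the hypotheses of Lemma \ref{lem:baire}. We conclude that $\|(w_0-w_{\ga_1})|_{t=0}\|=O(h^\infty)$.

By \eqref{eq:close}, $w_\ga-\M_\ga^{-1}f_\ga=O(h^\ep)$ in $L^2$. The part of this difference with $|\tau|\ge2K$ is negligible, and so is its trace. So the trace of the difference at $t=0$ is $O(K^{1/2}h^\ep)$. Moreover $\varphi(\tau+i\ga)$ is negligible where $K\vartheta(\tau/K)\ne\tau$. It follows that
\[
I=\frac1{2\pi}\Big(\int_\R-\int_{\R+i\ga_1}\Big)\varphi(\tau)\M(\tau)^{-1}g\,d\tau\longrightarrow0\qquad(h\to0).
\]
We show that this is false when $K_1$ is large.

In case (I),
\[
I=\pm\frac{i}{rz}\sum_j\varphi(\tau_j)\,\tau_j\;g ,
\]
where the $\tau_j$ are the roots of $c\tau^r+z$ in the open half-plane $\ga_1\Im\tau>0$. There is at least one such root, so $\sum\tau_j\ne0$. Since $\varphi(\tau_j)\to\varphi(0)\neq0$ as $K_1\to\infty$, we get a contradiction.

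In case (II) put ${\mathcal K}=E^{-1}(B+z)$ and $g_0=E^{-1}g$. For the scalar product $(E\,\cdot,\cdot)$, the imaginary part of ${\mathcal K}$ is $(\Im z)E^{-1}$. So the spectrum of $-{\mathcal K}$ lies between the two lines of integration, and $\|e^{it{\mathcal K}}\|\le Ce^{|\ga_1t|}$. Cauchy's formula gives
\[
\pm iI=\varphi(-{\mathcal K})g_0=\int\check\varphi(t)\,e^{it{\mathcal K}}g_0\,dt .
\]
Since $\|{\mathcal K}g_0\|\le C$, we have $\|e^{it{\mathcal K}}g_0-g_0\|\le C|t|e^{|\ga_1t|}$. Therefore $\pm iI=\varphi(0)g_0+O(1/K_1)$ uniformly in $h$. This is again a contradiction. \qed

\medskip
Concentration will be checked by the following lemma.

\begin{lemma}\label{lem:conc}
Assume \eqref{eq:close}. Let $L_1,\dots,L_q$ be linear forms, each satisfying \eqref{eq:f} and
\begin{equation}\label{eq:comm}
\|(\ad_L^kA_\ga)\M_\ga^{-1}\|\le(K^C/N)^kk!^{s_1}\qquad(k\ge1).
\end{equation}
Then $w_\ga$ is concentrated on $\{\max_j|L_j|<d\}$ for every $d>0$.
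\end{lemma}
\noindent Proof: By Lemma \ref{lem:loc}(iii), $A_\ga^{-1}$ is $L_j$-local. By (i), $w_\ga$ then inherits the property \eqref{eq:f}. A symbol in $\cS_0$ that vanishes on the given set is a finite sum of symbols, each of which vanishes on one of the half-spaces $\{\pm L_j<d/2\}$. Now apply (ii). \qed

\medskip
If $g$ is the normalized Gaussian centered at $Z=0$, then \eqref{eq:f} holds for every coordinate of $\zeta$. We can then take $\tilde F_\ga=F_\ga\circ\Theta$, with $\Omega$ a small fixed cube around $\zeta=0$. It remains only to verify \eqref{eq:close}, and \eqref{eq:comm} for the coordinates of $\zeta$. We call this the \emph{standard choice}.

\section{Choice of scales (ill-posedness)}

We now prove Theorem \ref{thm:ill}. Below, $\ep>0$ and $s_1-1>0$ are arbitrarily small, and $\xi_0^c$, $X^c$ are zero unless specified. All remainders are holomorphic in $\zeta$ and are estimated in complex neighborhoods. Cauchy's inequalities then bound their derivatives, and their cutoff versions have operator norms of the same order.

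\subsection{The scalar model}

Suppose that $F=c\tau^r+z+O(h^{\ep'})$, with $\ep'>0$, in a fixed complex polydisc around $\zeta=0$. For the standard choice and the model (I), both \eqref{eq:close} and \eqref{eq:comm} follow from the Calder\'on--Vaillancourt theorem. Hence $s\le1/\kappa_0$. We apply this three times, always with $\mu=h^{1/r}$.

\medskip
\noindent\emph{Case {\rm(a)}.} Take $S=\bar\xi\cdot x$, ${\mathcal D}=\mu h^\ep$ and $N=1/\hbar=\mu^2h^{2\ep-1}$. Then $T=\mu h^{2\ep}$. Every monomial of $p$ other than $c\xi_0^r$ contributes a positive power of $h$ to $F$. We get $\kappa_0=1-2/r-2\ep$, and so $s\le r/(r-2)$.

\medskip
\noindent\emph{Case {\rm(c)}.} After an analytic change of variables preserving $x_0$, we have
\[
p=\xi_0^m+\sum_{j\ge2}a_j(x,\xi')\xi_0^{m-j},\qquad \Sigma\subset\{\xi_0=0\}.
\]
The involutive manifold $\Sigma$ contains a Lagrangian manifold through $\rho$. This Lagrangian lies in $\{\xi_0=0\}$, so it is invariant under translation in $x_0$. Locally it is therefore $\{\xi_0=0,\ X'\in{\mathcal L}\}$ with ${\mathcal L}\subset T^*\R^n$ Lagrangian. It follows that $|a_j|\le C\,{\rm dist}(X',{\mathcal L})^j$.

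Replace $\rho$ by a nearby point of ${\mathcal L}$, with $x_0=0$, near which the projection of ${\mathcal L}$ to the base has constant rank. We may keep its base point in $U$ and keep $\Im P_{sub}\ne0$. In suitable smooth coordinates $x'=(y,y')$, with dual variables $(\eta,\eta')$, we have ${\mathcal L}=\{y'=0,\ \eta=\nabla S(y)\}$. Replace the change of coordinates and $S$ by Taylor polynomials of high degree, and add to $S$ a linear function of $y'$ so that the point is moved to $X=0$. Then
\[
|a_j|\le C(|y'|+|\eta|+|X'|^M)^j
\]
with $M$ as large as we like, also for complex arguments. Take $M>1/\ep$. Let the entries of ${\mathcal D}$ be $\mu h^\ep$ for $y'$, $\eta$ and $h^\ep$ for $\eta'$, $y$. Let $N=1/\hbar=\mu h^{2\ep-1}$, so that $T=h^{2\ep}$. Then $F=\tau^m+z+O(h^\ep)$ and $\kappa_0=1-1/m-2\ep$. Hence $s\le m/(m-1)$.

\medskip
\noindent\emph{Case {\rm(b)} when $\La_\rho$ is a hyperplane.} Use the frame \eqref{eq:frame} with $W=0$. By \eqref{eq:half}, $p_\rho=c\xi_0^r$. Take ${\mathcal D}=T=\mu^{1/2}h^\ep$, so that $N=\mu T/h$ and $\hbar=h/T^2\le1/N$. By \eqref{eq:rem} with $R=\mu K$, we have $F=c\tau^r+z+O(h^\ep)$. Hence $s\le2r/(2r-3)<g_r$.

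\medskip
In the rest of case (b), $\La_\rho$ has codimension at least $2$. We use the frame \eqref{eq:frame} and put
\[
\delta=h^{1/(3r+2)},\qquad\text{so that}\quad \delta^{3r-5}=h^{1/g_r}.
\]
There are two cases, according to whether or not $\xi_0$ vanishes somewhere on $\dif\Gamma_\rho\setminus\La_\rho$.

\subsection{The hyperplane $\xi_0=0$ touches $\Gamma_\rho$}

Let $Y_0=(0,Y_0')\in\dif\Gamma_\rho\setminus\La_\rho$. By \eqref{eq:half}, $dp_\rho(Y_0)$ is a positive multiple of $d\xi_0$.

By Lemma \ref{lem:van}, a monomial of \eqref{eq:frame} of degree $j$ in $x_0$ and $k$ in $Y$ satisfies $j+2k\ge2r$. If $j+k>r$, this implies $2j+3k\ge3r+2$, except when $(j,k)=(2,r-1)$. Equality requires $j\ge1$. The exceptional terms form $x_0^2q(Y)$, where
\[
q=q_0+\dif_Wp_\rho
\]
and $q_0$ is the corresponding polynomial for $p(\rho+x_0V+Y)$.

The Taylor part of degree $r+1$ of $p$ vanishes to order $r-1$ on $\La_\rho$, again by Lemma \ref{lem:van}. Hence $q_0$ is a function on the quotient by $\La_\rho$. By Lemma \ref{lem:curv} we can solve $p_\rho''(Y_0)W=-dq_0(Y_0)$. Adding a multiple of $V$ to $W$ makes its $x_0$ component zero. With this $W$ we have $dq(Y_0)=0$, and so $q(Y_0)=0$ by homogeneity. Put
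\[
b_0(Z)=p_\rho(0,Y_0'+Z),\quad b_1(Z)=\dif_{\xi_0}p_\rho(0,Y_0'+Z),\quad b_2(Z)=q(0,Y_0'+Z).
\]
Near $Z=0$, both $b_0$ and $b_2$ vanish to second order on the subspace $\R Y_0'+\La'$. By Lemma \ref{lem:curv}, $-b_0$ is comparable to the square of the distance to this subspace. Thus, near $Z=0$,
\begin{equation}\label{eq:b}
b_1\ge c>0,\qquad |\nabla b_0|^2+|b_2|\le C|b_0| .
\end{equation}

In \eqref{eq:scale} choose
\[
\mu=\delta^5,\qquad {\mathcal D}=\delta^3,\qquad X^c=\delta^3Y_0',\qquad T=\delta^{2+\ep}.
\]
Then $N=\delta^{5-3r+\ep}$ and $\hbar=\delta^{3r-4}$, so that
\begin{equation}\label{eq:hbar}
\hbar\le\delta^2,\qquad \hbar/\delta\le1/N .
\end{equation}
The count of monomials above gives, in a fixed complex polydisc,
\begin{equation}\label{eq:F1}
F=\delta^{-2}b_0(Z)+b_1(Z)\tau+z+\delta^{2\ep-1}(t/N)^2b_2(Z)+O(\delta^\ep).
\end{equation}

We make the standard choice. Write $\tilde b_j=b_j\circ\Theta$, and use the model (II) with $E=\tilde b_1^w$ and $B=\delta^{-2}\tilde b_0^w$. The inequalities \eqref{eq:b} hold for the $\tilde b_j$ on all of $\R^{2n}$, and $E\ge c/2$ by G\aa rding's inequality. Since $b_0$ vanishes to second order at $0$, we have
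\[
\|Bg\|+\|[B,E]\|\le C\hbar/\delta^2\le C .
\]
This gives $\|BE^{-1}g\|\le C$. Also $\|B\M_\ga^{-1}\|\le CK$.

Let $b(Z)$ be real, uniformly bounded with all its derivatives, and such that $|b|\le C(|\tilde b_0|+\delta^2)$. The Fefferman--Phong inequality \cite{FP} says that a nonnegative symbol of this class has Weyl quantization $\ge-C\hbar^2$. Apply it to $C'(\tilde b_0^2+\delta^4)-b^2$. Since $(b^w)^2=(b^2)^w+O(\hbar^2)$, and likewise for $\tilde b_0$, \eqref{eq:hbar} gives $\|b^wu\|\le C\delta^2(\|Bu\|+\|u\|)$. Hence
\begin{equation}\label{eq:FP}
\|b^w\M_\ga^{-1}\|\le CK\delta^2 .
\end{equation}
By \eqref{eq:b}, this applies to $b=\tilde b_2$ and to $b=\delta\,\dif_{Z_j}\tilde b_0$.

Taking $b=\tilde b_2$ proves \eqref{eq:close}. It also proves \eqref{eq:comm} for $L=t/N$ and $L=\tau/K$, because these forms commute with $B$, $E$ and $\tilde b_2^w$.

Let $L=Z_j$. The terms of \eqref{eq:F1} other than the first have size $O(1/\delta)$, so they contribute $(C\hbar/\delta)^kk!^{s_1}$ to the $k$-th commutator. For $k\ge2$,
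\[
\|\ad_L^kB\|\le\delta^{-2}(C\hbar)^kk!^{s_1}\le(C\hbar/\delta)^kk!^{s_1}.
\]
For $k=1$, \eqref{eq:FP} gives $\|(\ad_LB)\M_\ga^{-1}\|\le CK\hbar/\delta$. By \eqref{eq:hbar}, \eqref{eq:comm} follows.

Proposition \ref{pro:main} now gives $s\le s_1(3r+2)/(3r-5-\ep)$. Hence $s\le g_r$.

\subsection{The hyperplane $\xi_0=0$ does not touch $\Gamma_\rho$}

Now $\xi_0>0$ on $\overline{\Gamma_\rho}\setminus\La_\rho$, and we take $W=0$. Put
\[
b_0(Z)=p_\rho(1,Z),\qquad b_1(Z)=\dif_{\xi_0}p_\rho(1,Z),\qquad H=\{Z\mid(1,Z)\in\dif\Gamma_\rho\}.
\]
The set $H$ is compact modulo $\La'$. By \eqref{eq:strict} we have $b_1>0$ on $H$, and then Euler's identity gives $db_0\ne0$ on $H$. Choose
\[
\xi_0^c={\mathcal D}=R=\delta^{7/2},\qquad \mu=\delta^{(11-r)/2},\qquad T=\delta^{(3+r)/2}.
\]
Then $\mu R^{r-1}=h$ and $N=1/\hbar=\delta^{5-3r}$. Each of $\mu/R$, $T^2/\mu$ and $TR/\mu$ is at most $\delta^{1/2}$. So \eqref{eq:rem} gives
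\begin{equation}\label{eq:F2}
F=(R/\mu)\,b_0(Z)+b_1(Z)\tau+z+O(\delta^{1/4})
\end{equation}
for complex arguments with $|t|\le CN$, $|\tau|\le CK$, $|Z|\le CT/R$ and ${\rm dist}(Z,\La'\otimes{\mathbb C})\le C$.

Let $H_1$ and $H_2$ be small $\La'$-invariant neighborhoods of $H$, with $H_1\Subset H_2$ modulo $\La'$. Choose real $\La'$-invariant Gevrey functions $\tilde b_0$, $\tilde b_1$ that equal $b_0$, $b_1$ in $H_2$ and are constant outside a compact set modulo $\La'$. We can arrange that $\tilde b_1\ge c>0$ and that $\tilde b_0$ vanishes only on $H$. We use the model (II) with $E=\tilde b_1^w$ and $B=(R/\mu)\tilde b_0^w$.

Since $\tilde b_0$ is of real principal type on $H$, there is the usual WKB quasimode $g_1$. It is microlocalized near a point of $H$, and it satisfies $\|g_1\|=1$ and $\|\tilde b_0^wg_1\|=O(\hbar)$. Put $g=\chi_1^wg_1$, where $\chi_1$ has compact support in $H_1$ and equals $1$ near the microsupport of $g_1$. Then
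\[
\|Bg\|+\|[B,E]\|\le C\hbar R/\mu=CR^{r-2}\le C ,
\]
as required in (II).

For a small $d>0$ let
\[
\Omega=\{|t|<dN,\ |\tau|<dK,\ \max_j|Z_j|<dT/R,\ Z\in H_2\}.
\]
Let $\tilde F_\ga$ be the symbol of $\M_\ga$ plus the remainder in \eqref{eq:F2}, taken at $\tau+i\ga$ and multiplied by a cutoff equal to $1$ on $\Omega$. Then $\tilde F_\ga=F_\ga$ in $\Omega$, and \eqref{eq:close} holds. We prove in two steps that $w_\ga$ is concentrated on $\Omega$.

First apply Lemma \ref{lem:conc} to the forms $t/N$, $\tau/K$ and $RZ_j/T$. For the last ones, \eqref{eq:f} follows from Lemma \ref{lem:loc}(ii), because $\chi_1$ has compact support and $R/T\to0$. For these forms we also have
\[
\|\ad_L^kA_\ga\|\le(R/\mu)(C\hbar R/T)^kk!^{s_1}\le(C/N)^kk!^{s_1}.
\]
The first two forms commute with $B$, so \eqref{eq:comm} is clear for them.

It remains to show that $a^ww_\ga$ is negligible when $a\in\cS_0$ vanishes for $Z\in H_2$. Let $\chi_0(Z)\ge0$ be $\La'$-invariant, supported in $H_1$, and equal to $1$ near $H$. Put $A'=A_\ga+i(R/\mu)\chi_0^w$. Then
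\[
(\mu/R)A'=(\tilde b_0+i\chi_0)^w+O(K\mu/R),\qquad |\tilde b_0+i\chi_0|\ge c>0 .
\]
So $(\mu/R)A'$ has a uniformly bounded inverse. By Lemma \ref{lem:loc}(iii), $A'^{-1}$ is $L$-local for every $L$. We have
\[
w_\ga=A'^{-1}\big(f_\ga+i(R/\mu)\chi_0^ww_\ga\big),
\]
so it suffices to show that $a^wA'^{-1}\chi_j^w$ is negligible for $j=0,1$.

Split $\chi_j$ into finitely many pieces, each supported in a cube modulo $\La'$ whose double lies in $H_2$. For each piece, split $a$ into finitely many symbols supported in half-spaces at positive distance from that cube. Each resulting product is negligible by Lemma \ref{lem:loc}(i) and (ii).

Proposition \ref{pro:main} gives $s\le s_1g_r$, hence $s\le g_r$. This completes the proof of Theorem \ref{thm:ill}. \qed

\medskip
\noindent Proof of Theorem \ref{thm:gap}: Let $\rho$ be a multiple characteristic over the origin, and choose $Q$ with constant coefficients so that $P_{sub}(\rho)\notin\R$. If $\rho$ has order at least $3$, then $G(p)\le3$ by Theorem \ref{thm:ill}(a). If $\rho$ is double and not effectively hyperbolic, then $G(p)\le8$ by (b). So (i) implies (ii).

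Condition (ii) persists for $x$ near $0$. Indeed, the multiplicity is upper semicontinuous, and at a double characteristic every eigenvalue of the Hamilton map off the imaginary axis is real \cite{IP}. So (ii) implies (iii) by Theorem \ref{thm:old}. Clearly (iii) implies $G(p)=\infty$. The last assertion is the case $m=2$ of Theorem \ref{thm:well}. \qed

\section{Energy estimates}

We prove Theorem \ref{thm:well}. The notation of this section is independent of that of Sections 4 and 5. Theorem \ref{thm:ill} and Example \ref{ex} give $G(p^{[m]})\le g_m$. Conversely, let $s<g_m$ and let $P=p^{[m]}+Q$. Fix $\kappa$ and $\kappa'$ with
\[
1/g_m<\kappa<\kappa'<\min\{1/s,1/s_0\}.
\]

\subsection{Basic weights}

Put $u=x_0+x_1$ and $v=x_0-x_1$. Let $\vartheta$ be smooth, odd and nondecreasing, with $|\vartheta|\le1$, equal to the identity near $0$ and constant at $\pm\infty$. We replace $u$, $v$ in $a$ by $\vartheta(u)$, $\vartheta(v)$. This changes nothing near the origin.

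After a Fourier transform in $x_2$, set $\lambda=\langle\xi_2\rangle$, $h=1/\lambda$ and $\ell=h^{1-\kappa}$. Write
\[
\zeta_u=hD_u,\quad \zeta_v=hD_v,\quad \tau=\zeta_u+\zeta_v,\quad A_j=\tau^2-c_j\big((\zeta_u-\zeta_v)^2+a\big).
\]
In particular $A_1=4\zeta_u\zeta_v-a$. The differential operator $P_0=\lambda^m\tau^{m-2k}A_1\cdots A_k$ has principal symbol $p^{[m]}$ near the origin.

We use logarithmic weights as in \cite{Ni}, but with one weight for each null variable. Let $(T_1,T_2)=(\ell^{2/7},\ell^{4/7})$ if $m\le3$, and $(T_1,T_2)=(1,\ell^{2/3})$ if $m\ge4$. With a parameter $\ga\ge1$, put
\[
\mu=\frac{\ell}{(\vartheta(u)^2+T_1^2)^{1/2}}+h\ga,\qquad \nu=\frac{\ell}{(\vartheta(v)^2+T_2^2)^{1/2}}+h\ga,
\]
and let $y=\mu+\nu$ and $\tilde a=a+T_2^2$. Define $\Psi=\Psi_0+2\ga x_0$ by $h\dif_u\Psi=\mu$, $h\dif_v\Psi=\nu$ and $\Psi(0)=0$. We have
\begin{equation}\label{eq:w}
\mu,\nu\ge\ell/2,\qquad \nu\tilde a^{1/2}\ge\ell,\qquad \tilde a\le C(a+\mu\nu).
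\end{equation}
The last inequality holds because $\mu\nu\ge c\ell^2/(T_1T_2)=cT_2^2$ where $a\le T_2^2$.

Call $\omega>0$ \emph{admissible} if
\[
|h\dif_u\omega|\le C\lambda^{-\kappa}\mu\,\omega,\qquad |h\dif_v\omega|\le C\lambda^{-\kappa}\nu\,\omega .
\]
The functions $\mu$, $\nu$ and $\tilde a$ are admissible; for $m\le3$ this uses $T_1^4=T_2^2$. Sums, products and powers of admissible functions are admissible. In this section $\|w\|$ denotes the norm of $e^{-\Psi}w$ in $L^2(\R^2)$.

\begin{lemma}\label{lem:en}
Let $\omega$ be admissible, let $\lambda$ be large, and let $w\in C_0^\infty(\R^2)$. Then
\begin{gather}
\|\omega\mu w\|\le C\|\omega\zeta_uw\|,\qquad \|\omega yw\|\le C\|\omega\tau w\|,\label{eq:H}\\
\|\omega\nu\zeta_uw\|+\|\omega\mu\zeta_vw\|+\|\omega(\mu\nu\tilde a)^{1/2}w\|\le C\|\omega A_1w\|,\label{eq:E1}\\
\|\omega y\zeta_uw\|+\|\omega y\zeta_vw\|+\|\omega y(y+\tilde a^{1/2})w\|\le C\|\omega A_jw\|\quad(j\ge2),\label{eq:Ej}\\
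\|\omega\tilde aw\|\le C\|\omega(4\zeta_u^2+a)w\|+C\|\omega\mu yw\|.\label{eq:ell}
\end{gather}
\end{lemma}
\noindent Proof: We integrate by parts. Derivatives falling on admissible factors give terms that are smaller by a factor $O(\lambda^{-\kappa})$. For \eqref{eq:H}, integrate $h\dif_u|w|^2$ against $\omega^2\mu e^{-2\Psi}$, and $h\dif_{x_0}|w|^2$ against $\omega^2ye^{-2\Psi}$.

For \eqref{eq:E1}, integrate the identity
\[
-2\,{\rm Re}\big(A_1w\,\overline{h\dif_uw}\big)=4h\dif_v|h\dif_uw|^2+a\,h\dif_u|w|^2
\]
against $\omega^2\nu e^{-2\Psi}$. This gives
\[
\|\omega\nu\zeta_uw\|^2+\|\omega(\mu\nu a)^{1/2}w\|^2\le C\|\omega A_1w\|^2+C\lambda^{-\kappa}\|\omega(\mu\nu\tilde a)^{1/2}w\|^2 .
\]
By \eqref{eq:H} the left side also controls $\|\omega\mu\nu w\|^2$. By \eqref{eq:w} it therefore controls $\|\omega(\mu\nu\tilde a)^{1/2}w\|^2$, and the last term is absorbed. The term with $\zeta_v$ is obtained by exchanging $u$ and $v$.

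For \eqref{eq:Ej}, integrate $-2\,{\rm Re}(A_jw\,\overline{h\dif_{x_0}w})$ against $\omega^2ye^{-2\Psi}$. We have $h\dif_{x_0}\Psi=y$ and $|h\dif_{x_1}\Psi|\le y$. So the leading terms of the integrand are at least $2\omega^2y^2e^{-2\Psi}$ times
\[
|hD_0w|^2+c_j|hD_1w|^2-2c_j|hD_0w||hD_1w|+c_ja|w|^2 .
\]
The part containing derivatives is positive definite, since $c_j<1$. We conclude as before, using \eqref{eq:H} and $\tilde a\le C(a+y^2)$.

For \eqref{eq:ell}, one integration by parts gives
\[
{\rm Re}\int\omega^2\tilde a\,e^{-2\Psi}\big((4\zeta_u^2+a)w\big)\bar w\ \ge\ \int\omega^2\tilde a\,e^{-2\Psi}(a-C\mu^2)|w|^2 .
\]
Now use $a\ge c\tilde a-\mu\nu$ and the Cauchy--Schwarz inequality. \qed

\subsection{Estimate of $P_0$}

Let $\tn w=\sum_{|\alpha|\le m-1}\|(hD)^\alpha w\|$, where $D=(D_0,D_1)$.

\begin{pro}\label{pro:P0}
For every $\ep>0$ there is $\ga_0$ such that, for $\ga\ge\ga_0$, all $\xi_2$ and all $w\in C_0^\infty(\R^2)$,
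\begin{equation}\label{eq:P0}
\lambda^{m-1}\tn w\le\ep\,\|P_0w\| .
\end{equation}
\end{pro}
\noindent Proof: The terms of $P_0$ of order $m$ in $D_0,D_1$ form a strictly hyperbolic operator with constant coefficients. Also $|D^\alpha\Psi_0|\le C\lambda^{|\alpha|}$ for $\alpha\ne0$. So if $\ga\ge C_0\lambda$ with $C_0$ large, the classical estimate with weight $e^{-2\ga x_0}$, applied to $e^{-\Psi_0}w$, gives \eqref{eq:P0} with $\ep=C/\ga$.

Now let $\ga\le C_0\lambda$. Then $\lambda$ is large and $y\le C$. Put
\[
{\mathcal E}=\|h^mP_0w\|+h\tn w .
\]
Reordering the factors of $h^mP_0$ produces errors bounded by $C{\mathcal E}$. We claim that
\begin{equation}\label{eq:claim}
\|w\|\le C\ell^{-\beta}{\mathcal E},\qquad \beta=g_m/(g_m-1).
\end{equation}
Thus $\beta=8/7$ for $m=2$, $\beta=11/7$ for $m=3$, and $\beta=m/2$ for $m\ge4$.

If $m=2$, then $\mu\tilde a^{1/4}\ge c\ell$. Hence $\mu\nu\tilde a\ge c\ell^2\tilde a^{1/4}\ge c\ell^{16/7}$, and \eqref{eq:claim} follows from \eqref{eq:E1}.

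If $m\ge3$, put $w_1=A_2\cdots A_kw$ for odd $m$. For even $m$, put $w_2=A_3\cdots A_kw$ and $w_1=\tau w_2$. We have
\begin{equation}\label{eq:two}
\|\nu\zeta_u\tau w_1\|+\|yA_1w_1\|\le C{\mathcal E}.
\end{equation}
For odd $m$, this is \eqref{eq:E1} applied to $\tau w_1$ together with \eqref{eq:H} applied to $A_1w_1$. For even $m$, \eqref{eq:E1} and \eqref{eq:Ej} bound $\nu\zeta_uA_2w_2$, $y\zeta_uA_1w_2$ and $y\tau A_1w_2$. Then \eqref{eq:two} follows from $A_2-c_2A_1=(1-c_2)\tau^2$ and $[\tau,A_1]=O(h)$.

By \eqref{eq:two} and \eqref{eq:H}, $\|\mu\nu yw_1\|\le C{\mathcal E}$. Since $4\zeta_u\tau-A_1=4\zeta_u^2+a$, \eqref{eq:two} and \eqref{eq:ell} with $\omega=\nu$ give
\[
\|\nu\tilde a\,w_1\|\le C{\mathcal E}.
\]
If $m=3$, then $\nu\tilde a\ge\ell T_2=\ell^{11/7}$, which proves \eqref{eq:claim}.

If $m\ge4$, we remove the factors of $w_1$ one at a time. By \eqref{eq:H}, the factor $\tau$ yields the weight $y$. By \eqref{eq:Ej}, each $A_j$ yields the weight $y(y+\tilde a^{1/2})$. By \eqref{eq:w},
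\[
\nu\tilde a\,y\ge\ell^2,\qquad y(y+\tilde a^{1/2})\ge\ell,\qquad y+\tilde a^{1/2}\ge\ell^{1/2}.
\]
So the total weight is at least $\ell^{m/2}$ for either parity of $m$. This proves \eqref{eq:claim}.

Next, Lemma \ref{lem:en} and $\mu,\nu\ge\ell/2$ give $\ell\|Sw\|\le C{\mathcal E}$ for the following operators $S$. We may take $S=\zeta_u\tau^{m-2k}\prod_{i\ne j}A_i$ or $S=\zeta_v\tau^{m-2k}\prod_{i\ne j}A_i$ for any $j$, and also $S=A_1\cdots A_k$ if $m$ is odd. Since the $c_j$ are distinct, the leading parts of these operators span the forms of degree $m-1$ in $\zeta_u,\zeta_v$. Derivatives of lower order are controlled by interpolation, because $|h\nabla\Psi|\le C$. Hence
\[
\tn w\le C\ell^{-1}{\mathcal E}+C\|w\|\le C\ell^{-\beta}\big(\|h^mP_0w\|+h\tn w\big).
\]
Finally, $\kappa>1/g_m$ means that $(1-\kappa)\beta<1$. So $h\ell^{-\beta}\to0$ as $\lambda\to\infty$, and \eqref{eq:P0} follows. \qed

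\subsection{Proof of Theorem \ref{thm:well}}

For fixed $\xi_2$, let ${\mathcal F}$ be the forward solution operator of the strictly hyperbolic operator $P_0$ in $\R^2$. We first check that \eqref{eq:P0} holds for $w={\mathcal F}f$, $f\in C_0^\infty$, with $2\ep$ in place of $\ep$ if $\ep$ is small.

The function $w$ is supported in a forward cone and grows at most exponentially. So $\tn w<\infty$ for large $\ga$. Suppose that this norm is finite for $\ga+1$, where $\ga\ge\ga_0$. Let $n(t)$ be $\lambda^{m-1}\tn w$ computed for $\ga$ over $\{x_0\le t\}$, so that $n(t)=O(e^{2t})$. Applying \eqref{eq:P0} to $w$ cut off between $x_0=t$ and $x_0=t+1$ gives
\[
n(t)\le\ep\|f\|+C\ep\,n(t+1).
\]
Iterating, we get $n(t)\le2\ep\|f\|$. Descending induction on $\ga$ proves the assertion.

Let ${\mathcal H}$ be the space of functions $f$ supported in $\{x_0\ge0\}$ such that $e^{\lambda^{\kappa'}-\Psi}\hat f\in L^2(\R^3)$, where the hat denotes the Fourier transform in $x_2$. For $(x_0,x_1)$ in a compact set,
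\[
|\Psi_0|+\lambda|\dif_\lambda\Psi_0|\le C\lambda^\kappa(1+\log\lambda).
\]
So $\lambda^{\kappa'}-\Psi$ changes by at most $C(1+|\xi_2-\xi_2'|^{\kappa'})$ between $\xi_2$ and $\xi_2'$. Since $\kappa'<1/s_0$, multiplication by a compactly supported function in $\ga^{(s_0)}$ is bounded in ${\mathcal H}$, uniformly in $\ga$.

Let $Q'$ be $P-P_0$ with its coefficients cut off near the origin. It has order at most $m-1$, so $Q'{\mathcal F}$ has norm less than $1$ in ${\mathcal H}$ when $\ga$ is large. For $f\in{\mathcal H}$, the function $w={\mathcal F}(1+Q'{\mathcal F})^{-1}f$ then solves $Pw=f$ near the origin and vanishes for $x_0<0$.

If $f$ is smooth, so is $w$ near the origin. Indeed, all $x_2$ derivatives of $w$ are locally in $H^{m-1}$ with respect to $(x_0,x_1)$. The terms of $P$ containing $D_2$ have order at most $m-2$ in $D_0,D_1$. The other terms form a strictly hyperbolic operator in $(x_0,x_1)$, with $x_2$ as a parameter. So regularity in $(x_0,x_1)$ is gained one derivative at a time.

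Now take Cauchy data in $\ga^{(s)}$, and choose $s'$ with $\max\{s,s_0\}<s'<1/\kappa'$. By Borel's lemma there is a function $w_0$, smooth in $x_0$ with values in $\ga^{(s')}$, that has these data and for which $Pw_0$ is flat on $x_0=0$. After a cutoff, $-1_{x_0>0}Pw_0$ is smooth and belongs to ${\mathcal H}$. So we can correct $w_0$ to a solution in $x_0\ge0$. The symmetry $x\mapsto-x$ does the same in $x_0\le0$.

Local uniqueness follows from Bronshtein's theorem \cite{Br} by Holmgren's duality argument, since $s_0<m/(m-1)$. Hence $G(p^{[m]})\ge g_m$. \qed

\end{document}
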